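\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tw}{\tilde\omega_t}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{An Explicit Barrier for the Modified K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We give a short proof of Z. Zhang's theorem on the modified
K\"ahler-Ricci flow. In the degenerate case, a small power of the norm
of a holomorphic section controls both the potential and the volume
form. It replaces pluripotential theory and the comparison with a
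second flow, and no auxiliary Monge-Amp\`ere equation has to be solved.

\section{Set-up and Background}

Cao \cite{cao} used the K\"ahler-Ricci flow to reprove Yau's theorem
\cite{yau} in a fixed K\"ahler class. To reach classes on the boundary
of the K\"ahler cone, Zhang \cite{zhang} studied a version of the flow
in which the class moves.

Let $(X,\omega_0)$ be a closed connected K\"ahler manifold of dimension
$n$. Fix a smooth volume form $\Omega$ and a smooth closed real
$(1,1)$-form $\omega_\infty$, and put
$$\omega_t=e^{-t}\omega_0+(1-e^{-t})\omega_\infty,\qquad
\tw=\omega_t+\ddb u .$$
With a dot for $\partial/\partial t$, the flow is
\begin{equation}\label{flow}
\dot u=\log\frac{\tw^n}{\Omega},\qquad \tw>0,\qquad u|_{t=0}=0,
\end{equation}
or, for the metrics,
\begin{equation}\label{mflow}
\partial_t\tw=-\Ric(\tw)+\Ric(\Omega)-e^{-t}(\omega_0-\omega_\infty).
\end{equation}
The equation is parabolic, so it has a unique smooth solution on a
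maximal interval $[0,T)$, where $0<T\le\infty$.

Call an effective divisor $E$ \emph{admissible} for a class $\alpha$ if
$\alpha-a[E]$ is K\"ahler for some $a>0$. We allow $E=0$, which is
admissible exactly when $\alpha$ is K\"ahler. We also write $E$ for the
support, $\sigma$ for a defining section ($\sigma=1$ if $E=0$), and
$|\sigma|$ for its norm in a smooth Hermitian metric. Let
$\mathbf B(\alpha)$ be the intersection of all admissible divisors.

\begin{rema}
The set $\mathbf B(\alpha)$ is the ``stable base locus set'' of
\cite{zhang}, now usually called the augmented base locus. As in that
paper, $X$ is projective whenever we speak of big or semi-ample
classes. We use only two facts about them. A big class has an
admissible divisor (Kodaira's lemma, \cite[\S2.2]{laz}). A semi-ample
class contains a smooth semipositive form, obtained by pulling back
Fubini-Study forms.
\end{rema}

Here is the main theorem of \cite{zhang}, with its estimates written out.

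\begin{theo}\label{main}
The flow \eqref{flow} exists for as long as $[\omega_t]$ is K\"ahler.

1) If $[\omega_\infty]$ is K\"ahler, put
$e^b=\int_X\omega_\infty^n/\int_X\Omega$. Then $u-bt$ converges
exponentially fast in every $C^k(X)$ to a function $u_\infty$, and
$\omega_\infty+\ddb u_\infty$ is the unique K\"ahler metric in
$[\omega_\infty]$ with volume form $e^b\Omega$.

2) If $[\omega_\infty]$ is semi-ample and big, then $T=\infty$ and
$$C^{-1}\Omega\le\tw^n\le C\Omega\quad\text{on }X\times[0,\infty).$$
For each divisor admissible for $[\omega_\infty]$ there are $C,N>0$
such that, for all $t$,
\begin{equation}\label{metric}
C^{-1}|\sigma|^{N}\omega_0\le\tw\le C|\sigma|^{-N}\omega_0 .
\end{equation}
On each compact subset of $X\setminus\mathbf B([\omega_\infty])$, the
metrics $\tw$ are equivalent to $\omega_0$ and bounded in every $C^k$,
uniformly in $t$.

3) If $[\omega_\infty]$ is big and $T<\infty$, then as $t\to T$ both
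$u$ and $\tw$ converge locally smoothly on
$X\setminus\mathbf B([\omega_T])$, the latter to a K\"ahler metric.
\end{theo}

In 3), Zhang also assumes that $[\omega_T]$ is semi-ample. We do not
need this; compare \cite{ct} for the usual K\"ahler-Ricci flow.

The main difficulty is in 2). Zhang bounds the potential by the
extension \cite{egz,zh} of Ko\l odziej's pluripotential estimate
\cite{kol}. He then bounds the volume form from below by comparison
with a second flow, whose long time theory comes from
\cite{tz,thesis}. Yuan \cite{yuan}, who proved that the flow converges
in this case too, follows the same route, and Wu and Zhang \cite{wz}
build on these results. The potential estimate has since been reproved
using auxiliary Monge-Amp\`ere equations \cite{gpt},
quasi-plurisubharmonic envelopes \cite{gl}, or both \cite{dzz}.

We obtain both bounds from the function $|\sigma|^{\epsilon}$. For small
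$\epsilon$, adding it to the potential of a semipositive form gives a
metric on $X\setminus E$ whose volume form \emph{blows up} along $E$.
The volume form of the flow is bounded above, so the flow potential can
touch this barrier from above only at a definite distance from $E$,
where nothing degenerates. To our knowledge this argument is new. In
addition, a single maximum principle computation gives the existence
statement, part 3) and \eqref{metric}, and the convergence in 1) needs
no Harnack inequality.

Besides the two algebraic facts above and textbook analysis, we quote
three classical local results, each stated where it is used. They are
the pointwise Aubin-Yau inequality, \L ojasiewicz's gradient inequality
for an analytic function, and the Evans-Krylov estimate. Yau's
existence theorem is not used, and no estimate from \cite{zhang} is
assumed.

\section{General Facts and Basic Estimates}

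Write $\tr$ and $\Delta=\tr\ddb$ for the trace and the Laplacian of
$\tw$, and set $\Box=\partial_t-\Delta$. The letters $C,c$ denote
positive constants independent of $t$, which may change from line to
line. Normalize the potential by
$$v=u-\frac{\int_Xu\,\omega_0^n}{\int_X\omega_0^n}.$$
From \eqref{flow} and $\dot\omega_t=\omega_\infty-\omega_t$ we get
\begin{equation}\label{box}
\Box\dot u=\tr(\omega_\infty-\omega_t),\qquad
\Box v=\dot v-n+\tr\omega_t .
\end{equation}

We bound $\dot u$ from above as in \cite{zhang}. Differentiating once
more and using $\ddot\omega_t=-\dot\omega_t$ gives
$\Box(\ddot u+\dot u)=-|\partial_t\tw|^2_{\tw}\le0$. By the maximum
principle $\ddot u+\dot u\le C$, that is,
$\partial_t(e^t\dot u)\le Ce^t$. Hence
\begin{equation}\label{upper}
\dot u\le C,\qquad \dot v\ge\dot u-C .
\end{equation}
Also, $v$ has mean zero and
$\Delta_{\omega_0}v\ge-\tr_{\omega_0}\omega_t\ge-C$. Green's formula
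for $\omega_0$ therefore gives
\begin{equation}\label{green}
v\le C,\qquad\text{and so}\qquad \int_X|v|\,\omega_0^n\le C .
\end{equation}

Let $\theta$ be a smooth closed real $(1,1)$-form and let $E$ be
admissible for $[\theta]$. By the $\partial\bar\partial$-lemma, we can
choose the Hermitian metric and $a,\delta>0$ so that
\begin{equation}\label{rho}
\rho:=a\log|\sigma|^2\le0,\qquad
\theta+\ddb\rho\ge\delta\omega_0\quad\text{on }X\setminus E .
\end{equation}
The use of such a weight in the maximum principle goes back to Tsuji
\cite{tsu}.

\begin{prop}\label{est}
Let $E$ be admissible for $[\omega_T]$. Suppose that $T<\infty$ or that
$v$ is uniformly bounded. Then \eqref{metric} holds on $[0,T)$.
Moreover, for each compact $K\subset X\setminus E$, every space-time
derivative of $u$ of positive order is bounded on $K\times[0,T)$.
\end{prop}

\begin{proof}
The Aubin-Yau inequality (\cite{yau}, in the form given in \cite{siu})
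says that every K\"ahler metric $\omega$ on $X$ satisfies
$$\Delta_\omega\log\tr_{\omega_0}\omega\ge
-\frac{\tr_{\omega_0}\Ric(\omega)}{\tr_{\omega_0}\omega}
-C\tr_\omega\omega_0,$$
with $C$ depending only on $\omega_0$. Combine it with \eqref{mflow}
and $1/\tr_{\omega_0}\tw\le\tr\omega_0$, and recall \eqref{box}. We
find that
$$\Box F\le C_0\tr\omega_0\qquad\text{both for }
F=\log\tr_{\omega_0}\tw\ \text{ and for }F=-\dot u .$$
We treat these two functions together.

Take $\rho$ as in \eqref{rho} for $\theta=\omega_T$. Choose $t_0<T$ so
that $\omega_t+\ddb\rho\ge\frac\delta2\omega_0$ for $t_0\le t<T$. The
flow is smooth on $X\times[0,t_0]$, so only later times matter. Put
$$H=F-A(v-\rho),\qquad A=2(C_0+1)/\delta .$$
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\tw$ with
respect to $\omega_0$, so that $\dot u=\sum\log\lambda_j+O(1)$. By
\eqref{box} and \eqref{upper}, on $X\setminus E$,
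\begin{equation}\label{H}
\Box H\le C-\tr\omega_0-A\dot u
\le C-\sum_j\Bigl(\frac1{\lambda_j}+A\log\lambda_j\Bigr).
\end{equation}
The function $1/\lambda+A\log\lambda$ is bounded below on $(0,\infty)$
and tends to $+\infty$ at both ends. Also $H\to-\infty$ along $E$, so
the maximum principle applies on $(X\setminus E)\times[t_0,s]$ for each
$s<T$.

If $T<\infty$, we use only $\Box H\le C$, which gives $H\le C(1+T)$.
If $v$ is bounded, consider a maximum point of $H$ with $t>t_0$. There
$\Box H\ge0$, so \eqref{H} confines every $\lambda_j$ to a fixed
compact subinterval of $(0,\infty)$. Thus $F$, and hence $H$, is bounded
above at that point.

In both cases $H\le C$ everywhere, and $v\le C$ gives $F\le C-A\rho$.
For the two choices of $F$ this reads
$$\sum_j\lambda_j\le Ce^{-A\rho},\qquad
\prod_j\lambda_j\ge ce^{A\rho}.$$
Hence $ce^{nA\rho}\le\lambda_j\le Ce^{-A\rho}$, which proves
\eqref{metric}. The derivative bounds follow by interior regularity;
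the details are in Section \ref{higher}.
\end{proof}

The existence statement is the case $E=0$. Suppose that $T<\infty$ and
$[\omega_T]$ is K\"ahler. Then $\dot u$ is bounded in every $C^k(X)$
and $\tw\ge c\omega_0$. So $u$ converges smoothly as $t\to T$, and
$\tw$ converges to a K\"ahler metric. Short time existence continues the
flow past $T$, a contradiction.

\section{The Non-degenerate Case}

\subsection{Uniform Estimates}

We arrange the estimates so that they apply unchanged in the degenerate
case.

\begin{defi}
A \emph{barrier} is a continuous function $\Psi:X\to\mathbb R$, smooth
outside a divisor $E$, with the following properties.
\begin{itemize}
\item[(a)] The form $\chi=\omega_\infty+\ddb\Psi$ is positive on
$X\setminus E$, and $\chi^n/\Omega\to\infty$ along $E$.
\item[(b)] If $\phi\in C^\infty(X)$, no minimum point of $\phi-\Psi$
lies in $E$.
\end{itemize}
\end{defi}

By (a), each set $\{x\in X\setminus E:\chi^n\le C\Omega\}$ is compact,
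and $\chi^n\ge c\Omega$ on $X\setminus E$. If $[\omega_\infty]$ is
K\"ahler, any K\"ahler potential is a barrier, with $E=0$.

\begin{prop}\label{zero}
If $T=\infty$ and a barrier exists, then $|v|\le C$ and $|\dot u|\le C$.
\end{prop}

\begin{proof}
By \eqref{upper} and \eqref{green}, only the lower bounds remain.

\smallskip
\emph{Step 1: the minimum stays away from $E$.} Fix $t\ge1$ and put
$w=v-(1-e^{-t})\Psi$. On $X\setminus E$,
\begin{equation}\label{w}
\tw=e^{-t}\omega_0+(1-e^{-t})\chi+\ddb w\ge\tfrac12\chi+\ddb w .
\end{equation}
Let $p$ be a minimum point of $w$ on $X$. By (b), $p\notin E$. So
\eqref{w} and \eqref{upper} give $\chi^n\le2^n\tw^n\le C\Omega$ at $p$.
Thus $p$ lies in a compact subset of $X\setminus E$ that does not
depend on $t$.

Cover this subset by finitely many charts. We obtain $r,\eta>0$,
independent of $t$, and a coordinate ball
$B=\{|z|\le r\}\subset X\setminus E$ centered at $p$ on which
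$\frac12\chi\ge\eta\ddb|z|^2$. On $B$, the forms $\Omega$ and
$\omega_0^n$ are uniformly comparable to Lebesgue measure.

\smallskip
\emph{Step 2: the potential.} We use Alexandrov's contact set argument,
in the way B\l ocki \cite{blo} (after Cheng and Yau) and Sz\'ekelyhidi
\cite{sze} do for non-degenerate equations. On $B$ put
$W=w+\eta|z|^2$, so that $\ddb W\le\tw$ by \eqref{w}. Let $D^2W$ be
the real Hessian, and let
$$P=\{x\in B:\ D^2W(x)\ge0,\ \ w(x)\le w(p)+\eta r^2\}.$$

For $\xi\in\mathbb R^{2n}$ with $|\xi|<\eta r$, the function
$W-\xi\cdot z$ is larger on $\partial B$ than at the center. It
therefore has an interior minimum point $x$. There $DW=\xi$,
$D^2W\ge0$ and $w(x)\le W(x)\le w(p)+\xi\cdot x$, so $x\in P$. Hence
$DW(P)$ contains the ball of radius $\eta r$.

Let $J$ be the standard complex structure. On $P$ we have
$0\le D^2W\le D^2W+J^{\top}(D^2W)J$. The last matrix is four times the
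real form of the complex Hessian $(W_{j\bar k})$. Since
$0\le\ddb W\le\tw$ and $\tw^n\le C\Omega$,
$$\det D^2W\le16^n\bigl(\det W_{j\bar k}\bigr)^2\le C
\quad\text{on }P.$$
The area formula now gives
$$c\le|DW(P)|\le\int_P\det D^2W\le C|P| .$$
On the other hand, by \eqref{green} and the boundedness of $\Psi$,
$$\bigl(-w(p)-\eta r^2\bigr)|P|\le\int_P|w|\le C .$$
So $w(p)\ge-C$, and $v\ge-C$ for $t\ge1$. For $t\le1$ this holds by
compactness.

\smallskip
\emph{Step 3: the volume form.} Put $Q=\dot u+v-\Psi$. By \eqref{box},
\eqref{upper}, the arithmetic-geometric mean inequality and
$\chi^n\ge c\Omega$,
$$\Box Q=\dot v-n+\tr\chi\ge\dot u-C+ce^{-\dot u/n}
\quad\text{on }X\setminus E .$$
By (b), a minimum point of $Q$ on $X\times[0,s]$ lies outside $E$. If
it occurs at a positive time, then $\Box Q\le0$ there, which forces
$\dot u\ge-C$ at that point. Since $v$, $\Psi$ and $Q|_{t=0}$ are
bounded, we get $Q\ge-C$ independently of $s$. Therefore $\dot u\ge-C$.
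\end{proof}

\subsection{Convergence}

Let $[\omega_\infty]$ be K\"ahler, so that $T=\infty$. By Propositions
\ref{zero} and \ref{est} with $E=0$, the metrics $\tw$ are uniformly
equivalent to $\omega_0$, and $\dot u$ is bounded in every $C^k(X)$. We
finish with a variant of Cao's energy argument \cite{cao}. A different
way to avoid the Harnack inequality is sketched in \cite[\S3]{yuan}.

Let $h=e^{\dot u}=\tw^n/\Omega$. Its mean with respect to $\Omega$ is
$$\bar h=\frac{\int_X\omega_t^n}{\int_X\Omega}=e^b+O(e^{-t}).$$
By \eqref{box}, $\dot h\,\Omega=(\Delta\log h+O(e^{-t}))\,\tw^n$. Put
$I=\int_X(h-\bar h)^2\,\Omega$. Integration by parts and the Poincar\'e
inequality for the fixed pair $(\omega_0,\Omega)$ give
\begin{align*}
\dot I&=2\int_X(h-\bar h)\,\Delta\log h\ \tw^n+O(e^{-t})\\
&=-2\int_X|\partial h|^2_{\tw}\,\Omega+O(e^{-t})\le-cI+Ce^{-t}.
\end{align*}
Thus $\|\dot u-b\|_{L^2}\le Ce^{-2\kappa t}$ for some $\kappa>0$. The
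interpolation inequality
$\|g\|_{H^k}^2\le C_k\|g\|_{L^2}\|g\|_{H^{2k}}$ and Sobolev embedding
then yield $\|\dot u-b\|_{C^k}\le C_ke^{-\kappa t}$ for all $k$.
Integrating in time, $u-bt$ converges at this rate to a smooth function
$u_\infty$. The form $\omega'=\omega_\infty+\ddb u_\infty$ is K\"ahler,
and $(\omega')^n=e^b\Omega$.

Uniqueness is Calabi's argument. If $\omega''=\omega'+\ddb\phi$ is
another K\"ahler solution, then
$$0=\int_X\phi\,\bigl((\omega')^n-(\omega'')^n\bigr)
=\sum_{j=0}^{n-1}\int_X\sqrt{-1}\,\partial\phi\wedge\bar\partial\phi
\wedge(\omega')^j\wedge(\omega'')^{n-1-j},$$
so $\phi$ is constant. This proves 1).

\section{The Degenerate Case}

\subsection{Infinite Time}

It remains to produce a barrier. The function we use is familiar as the
model potential of a cone metric along a smooth divisor \cite{don}.
Other explicit subsolutions built from defining sections appear in
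\cite{dl}. In our setting the background form degenerates and the
divisor may have arbitrary singularities.

\begin{lemm}\label{barrier}
Suppose that $\theta=\omega_\infty+\ddb f\ge0$ for a smooth function
$f$, and that $E$ is admissible for $[\theta]$. Take $\rho$ as in
\eqref{rho}. Then, for small $\epsilon>0$,
$$\Psi=f+e^{\epsilon\rho}=f+|\sigma|^{2a\epsilon}$$
is a barrier.
\end{lemm}

\begin{proof}
Let $\epsilon<1$, so that $\epsilon e^{\epsilon\rho}<1$. On
$X\setminus E$,
\begin{align*}
\chi&=(1-\epsilon e^{\epsilon\rho})\,\theta
+\epsilon e^{\epsilon\rho}\bigl(\theta+\ddb\rho
+\epsilon\sqrt{-1}\,\partial\rho\wedge\bar\partial\rho\bigr)\\
&\ge\epsilon e^{\epsilon\rho}\bigl(\delta\omega_0
+\epsilon\sqrt{-1}\,\partial\rho\wedge\bar\partial\rho\bigr)>0 .
\end{align*}
With respect to $\omega_0$, the form in the last bracket has eigenvalues
$\delta,\dots,\delta,\delta+\epsilon|\partial\rho|_{\omega_0}^2$. Hence
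\begin{equation}\label{vol}
\chi^n\ge c_\epsilon\,e^{n\epsilon\rho}
\bigl(1+|\partial\rho|_{\omega_0}^2\bigr)\,\Omega .
\end{equation}

\L ojasiewicz's gradient inequality \cite{loj} states the following. If
$G$ is real analytic near a point $x_0$ of Euclidean space and
$G(x_0)=0$, then $|\nabla G|\ge c|G|^{1-\mu}$ near $x_0$, for some
$c>0$ and $\mu\in(0,1)$. Apply this to the squared modulus $G$ of a
local equation of $E$. It gives $|\nabla\log G|\ge cG^{-\mu}$ off $E$.
Since $\rho-a\log G$ is smooth and $X$ is compact, there is
$\gamma>0$, independent of $\epsilon$, such that
$$1+|\partial\rho|_{\omega_0}^2\ge ce^{-\gamma\rho}
\quad\text{on }X\setminus E .$$
By \eqref{vol}, property (a) holds once $n\epsilon<\gamma$.

For (b), note that by compactness the vanishing order of $\sigma$ is
everywhere at most some integer $m$. Take $\epsilon$ so small that also
$2am\epsilon<1$. Through each $p\in E$ there is a holomorphic disc,
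with coordinate $\zeta$ centered at $p$, on which
$|\sigma|\ge c|\zeta|^m$. For smooth $\phi$ and small $\zeta\ne0$,
$$(\phi-\Psi)(\zeta)-(\phi-\Psi)(p)
\le C|\zeta|-c|\zeta|^{2am\epsilon}<0 .$$
So $p$ is not a minimum point.
\end{proof}

Now let $[\omega_\infty]$ be semi-ample and big, so that Lemma
\ref{barrier} applies. Each class $[\omega_t]$ contains the K\"ahler
form $e^{-t}\omega_0+(1-e^{-t})\theta$, and hence $T=\infty$.
Proposition \ref{zero} bounds $v$ and $\dot u$. The bound on $\dot u$
is the asserted two-sided bound on $\tw^n$. The bound on $v$ lets us
apply Proposition \ref{est} to every admissible divisor. Each point
outside $\mathbf B([\omega_\infty])$ has a compact neighborhood that
misses one of these divisors, and 2) follows.

\subsection{Finite Time}

Let $T<\infty$. A point outside $\mathbf B([\omega_T])$ has a compact
neighborhood $K$ that misses some divisor admissible for $[\omega_T]$.
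By Proposition \ref{est}, we have $\tw\ge c\omega_0$ on $K$ and
$$\|u(t)-u(s)\|_{C^k(K)}\le C_k|t-s|\qquad(0\le s,t<T)$$
for every $k$. This proves 3).

\section{Higher Order Estimates}\label{higher}

We finish the proof of Proposition \ref{est} by deducing the derivative
bounds from \eqref{metric}. The reduction to a real equation follows
the idea of Y. Wang \cite{ywang}; see also \cite{twwy}.

The parabolic Evans-Krylov estimate \cite{kry,lwang} reads as follows.
Let $\Phi$ be a concave, uniformly elliptic function of a real
symmetric matrix. Let $U$ be a smooth solution of
$\dot U=\Phi(D^2U)+g$ on $B_r\times(s-r^2,s]$. Then, for some
$\beta\in(0,1)$ depending only on $\Phi$, the
$C^{2+\beta,1+\beta/2}$ norm of $U$ on $B_{r/2}\times(s-r^2/4,s]$ is
bounded in terms of $\Phi$, $r$, $\sup|U|$ and $\|g\|_{C^1}$.

Fix a small coordinate ball $B_r\Subset X\setminus E$ with center $x_0$
and $r^2<T$, and let $r^2\le s<T$. Near $\overline{B_r}$ write
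$\omega_t=\ddb\phi_t$, with
$\phi_t=e^{-t}\phi_0+(1-e^{-t})\phi_\infty$. The function
$U=\phi_t+u-u(x_0,s)$ satisfies
\begin{equation}\label{local}
\dot U=\log\det(U_{j\bar k})+g,
\end{equation}
where $g$ and all its derivatives are bounded uniformly in time. By
\eqref{metric}, $\dot u$ is bounded on $B_r\times[0,T)$, and the
eigenvalues of $(U_{j\bar k})$ lie in a fixed interval
$[\Lambda^{-1},\Lambda]$. The oscillation of $u(\cdot,s)$ on $B_r$ is
also bounded: by integrating $\dot u$ if $T<\infty$, and by the
hypothesis on $v$ otherwise. So $|U|\le C$ on $B_r\times(s-r^2,s]$,
independently of $s$.

Let $\mathcal Y$ be the set of Hermitian matrices with eigenvalues in
$[\Lambda^{-1},\Lambda]$. For $M\in\mathcal Y$,
$$\log\det M=\min_{Y\in\mathcal Y}
\bigl(\operatorname{trace}(YM)-\log\det Y-n\bigr).$$
To see this, apply $\log x\le x-1$ to the eigenvalues of $YM$; equality
holds for $Y=M^{-1}$. With $M=(U_{j\bar k})$, the right side is a
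minimum of affine functions of $D^2U$ with common ellipticity
constants. It therefore defines a concave, uniformly elliptic $\Phi$ on
all real symmetric matrices, and the Evans-Krylov estimate applies to
\eqref{local}.

Differentiating \eqref{local} now gives linear parabolic equations with
uniformly H\"older coefficients. Repeated use of the interior Schauder
estimates bounds all derivatives of $U$ on $B_{r/4}\times\{s\}$,
independently of $s$. On $[0,r^2]$ the bounds hold by compactness. This
completes the proof of Proposition \ref{est}, and with it the proof of
Theorem \ref{main}.

\end{document}
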